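\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
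\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\newcommand{\bk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\ot}{\otimes}

\title[The finite Benson--Etingof--Ostrik conjecture]{The finite Benson--Etingof--Ostrik conjecture\\ via the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof that finite symmetric tensor categories in positive characteristic fibre over higher Verlinde categories, a theorem of Coulembier--Flake and of OpenAI. The known proofs iterate a higher Frobenius functor until the Etingof--Ostrik theory of Frobenius exact categories applies. We replace both the iteration and that theory by one induction on the Frobenius--Perron dimension, governed by Deligne's fundamental group. The argument is uniform in the characteristic and also yields uniqueness of the fibre functor. Along the way, we give a short derivation of the Coulembier--Flake formula for tensor products with restricted Steinberg modules.
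\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\bk$ of characteristic $p>0$. All tensor categories and tensor functors in this paper are symmetric.

In characteristic zero, super vector spaces receive a tensor functor from every tensor category of moderate growth \cite{Del02}. In characteristic $p$, the candidate for such a universal target is the union of the \emph{higher Verlinde categories}
\[
\Ver_p\subset\Ver_{p^2}\subset\Ver_{p^3}\subset\cdots,
\]
which were built from tilting modules for $\SL_2$ in \cite{BEO,Cou}.

\begin{conjecture}[{\cite[Conjecture~1.4]{BEO}}]\label{conj}
If a tensor category over $\bk$ has moderate growth, then it has a tensor functor to $\bigcup_n\Ver_{p^n}$.
\end{conjecture}

Ostrik \cite{Os} proved this for fusion categories, and Etingof and Ostrik \cite{EO} for finite Frobenius exact categories. All finite tensor categories were recently covered by Coulembier and Flake \cite{CF2} and by OpenAI \cite{OAI}. Both proofs have three steps. First, a statement about elementary abelian groups shows that the higher Frobenius functors $\Phi\colon\cC\to\cC\boxtimes\Ver_{p^r}$ of \cite{CF1} are monoidal. Second, one of these functors is shown to be exact. Third, the factor $\cC$ is removed from the target.

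The statement behind the first step is the following, in the refined form of \cite{CF2}. Here $L(a)$ is the simple $\SL_2$-module of highest weight $a$, and $H_X(a)$ is an explicit subquotient of $X$, see \S\ref{sec:mult}.

\begin{introtheorem}[Propositions \ref{prop:split} and \ref{prop:mult}]\label{thm:A}
Let $E$ be a group of $p^r$ upper unitriangular matrices in $\SL_2(\bk)$, with $r\ge1$, and let $S=L(p^{r-1}-1)$. For $X\in\Rep E$, the module $S\ot X$ is restricted from a tilting module, and
\[
S\ot X\;\cong\;\bigoplus_{0\le a<p^r}(S\ot L(a))^{\oplus\dim H_X(a)}.
\]
\end{introtheorem}

Our purpose is to give a simpler proof of the main theorem of \cite{CF2}.

\begin{introtheorem}[\S\ref{sec:proof}]\label{thm:B}
Let $\cC$ be a finite tensor category over $\bk$. There is a tensor functor $\cC\to\Ver_{p^n}$ for some $n\ge1$. For each $n$, any two tensor functors $\cC\to\Ver_{p^n}$ are isomorphic.
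\end{introtheorem}

The main simplification is in the third step. Both \cite{CF2} and \cite{OAI} follow simple constituents under iterates of $\Phi$ until they reach the maximal Frobenius exact subcategory. They then quote the structure theory of that subcategory and of its Serre closure from \cite{EO}, separately for $p>2$ and $p=2$. What is quoted is itself a substantial case of Conjecture~\ref{conj}. It contains Ostrik's theorem, whose proof lifts to characteristic zero and applies Deligne's theorem there.

We look instead at a single object, the algebra $\cO$ of functions on the fundamental group of $\cC$.
\begin{itemize}
\item If $\cO$ is not reduced, then its Frobenius morphism $\Phi(\cO)\to\cO$ is not injective, hence not surjective. Its image cuts out a proper subcategory $\cC'\subset\cC$, and $\Phi$ lands in $\cC'\boxtimes\Ver_{p^r}$.
\item If $\cO$ is reduced, then either $\cC$ is a category of graded vector spaces, or it contains a non-trivial separable commutative algebra, whose modules give a smaller tensor category.
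\end{itemize}
Induction on $\FPdim(\cC)$ finishes the proof. Nothing from \cite{Del02,Os,EO} is used. The same induction gives uniqueness, which \cite{CF2} deduces from \cite{CEO2,CSZ}.

\subsection*{Relation to earlier work}
We prove all three steps, but in the first two we only streamline known arguments. The functors $\Theta$ and $\Phi$ below, and the criterion for exactness of $\Phi$, are from \cite{CF1}. The choice of an exact $\Phi$ in \S\ref{sec:frob} follows \cite{CF2,OAI}, and its growth estimate is a variant of Kleshchev's appendix to \cite{CEO1}.

The idea of inducing a module from the additive group to $\SL_2$ and taking its fibre at the origin of the plane appears in \cite{OAI} and in Sherman's work \cite{Sh}; compare \cite{OS} in characteristic zero. Our version works with Laurent polynomials on one line, and needs none of the reflexive sheaves, completions and field descent of \cite{OAI}. In \S\ref{sec:mult} we show that it also gives the multiplicities in Theorem~\ref{thm:A}, which \cite{CF2} obtains by a long direct construction.

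To our knowledge, the argument in \S\S\ref{sec:nonred}--\ref{sec:proof} is new. It builds on two older ideas: shrinking a category with a Frobenius functor \cite{Os}, and shrinking it with a commutative algebra, as in \cite{CEO2}.

\section{Preliminaries}

Representations are finite-dimensional over $\bk$, apart from the induced modules and modules of polynomials that appear explicitly. Representations of algebraic groups are rational.

\subsection{The group \texorpdfstring{$\SL_2$}{SL2} and its subgroups}

\subsubsection{Tilting modules}
Let $G=\SL_2$, let $B$ be its upper triangular subgroup, and let $U\cong\mathbb G_a$ consist of the matrices $u(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. Write $\bk_n$ for the one-dimensional $B$-module of weight $n$. On a $U$-module, $u(a)$ acts as a polynomial $\sum_ia^iu_i$, whose degree we call the \emph{degree} of the module. On a $B$-module, $u_i$ raises weights by $2i$. So a $G$-module with weights in $[-d,d]$ has degree at most $d$.

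We write $L(n)$, $\nabla(n)$ and $T(n)$ for the simple, costandard and indecomposable tilting modules. Over $U$, the module $\nabla(n)$ is the space $\bk[t]_{\le n}$ with the translation action. The Steinberg modules are $St_j=L(p^j-1)=\nabla(p^j-1)=T(p^j-1)$. Besides Steinberg's tensor product theorem, we use three standard facts.
\begin{enumerate}
\item[(T1)] For tilting modules $T,T'$ and $n\ge0$, we have $\Ext^1_B(T,T'\ot\bk_{-n})\cong\Ext^1_G(T,T'\ot\nabla(n))=0$, see \cite[II.4.5, II.4.13, II.4.21]{Jan}.
\item[(T2)] A non-zero $U$-invariant weight vector in a $G$-module has weight $n\ge0$, and it is $G$-invariant if $n=0$, see \cite[II.2]{Jan}.
\item[(T3)] $St_{r-1}\ot L(a)$ is tilting for $0\le a<p^r$. This is a consequence of Donkin's tensor product formula, see \cite[Lemma~3.3]{BEO}.
\end{enumerate}

\subsubsection{Finite subgroups of $U$}
We identify $U(\bk)$ with $(\bk,+)$.

\begin{lemma}\label{lem:E}
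Let $E<U(\bk)$ have order $q=p^r$, and let $\nu\in\bk E$ be the sum of all group elements.
\begin{enumerate}
\item Every $E$-module extends uniquely to a $U$-module of degree less than $q$. On such a module, $E$ and $U$ have the same invariants.
\item Over $E$, the module $St_r$ is free, and $T(i)$ is projective for $i\ge q-1$.
\item For $i<q-1$ we have $\nu T(i)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Interpolate the action of $E$ by a matrix polynomial $g$ of degree less than $q$. Then $g(a+b)-g(a)g(b)$ vanishes on $E\times E$ and has degree less than $q$ in each variable, so it is zero. Likewise, $g(a)v-v$ is zero if it vanishes on $E$.

(2) Evaluation identifies $St_r=\bk[t]_{<q}$ with the functions on $E$. For $i\ge q-1$, the module $T(i)$ is a summand of $St_r\ot T(i-q+1)$.

(3) The coaction embeds $T(i)$ in a sum of copies of $\bk[t]_{\le i}$. This is a proper submodule of $\bk[t]_{<q}\cong\bk E$, so $\nu$ kills it.
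\end{proof}

\subsubsection{Rank varieties}\label{sec:rank}
By Chouinard's theorem, a module for a finite group is projective if it is projective over all elementary abelian $p$-subgroups. Let $E=\mathbb F_p^r$ have basis $g_1,\dots,g_r$. For $M\in\Rep E$, let $\supp M$ be the set of non-zero $\mu\in\bk^r$ such that $M$ is not free over $\bk[z]/(z^p)$, where $z$ acts as $z_\mu=\sum_i\mu_i(g_i-1)$. Then $\supp(M\ot M')=\supp M\cap\supp M'$. Moreover, $M$ is projective over a subgroup $E'\le E$ exactly when $\supp M$ misses the $\bk$-span of $E'$. See \cite[\S1.9]{Ben} for these results.

\subsection{Tensor categories}

\subsubsection{Conventions}
A \emph{tensor category} is a $\bk$-linear abelian rigid symmetric monoidal category with objects of finite length and $\End(\unit)=\bk$. It is \emph{finite} if it is equivalent to the category of modules over a finite-dimensional algebra. A \emph{tensor functor} is a linear exact symmetric monoidal functor. A \emph{tensor subcategory} is a full subcategory containing $\unit$ and closed under sums, subquotients, tensor products and duals. An object is \emph{trivial} if it is a direct sum of copies of $\unit$.

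We use the following basic facts from \cite{EGNO}. Tensoring with a non-zero object is exact and faithful. Projective objects are injective, and they remain projective after tensoring with any object. An exact monoidal functor between finite tensor categories, linear or not, is faithful and preserves the Frobenius--Perron dimension $\FPdim$ of objects.

For finite $\cC$ one sets $\FPdim(\cC)=\sum_X\FPdim(X)\FPdim(P_X)$, where $X$ runs over the simple objects and $P_X$ is the projective cover. In a proper tensor subcategory $\cC'$, some $X$ is missing or some $P_X$ is replaced by a proper quotient. Non-zero objects have $\FPdim\ge1$, so
\begin{equation}\label{eq:drop}
\FPdim(\cC')\le\FPdim(\cC)-1.
\end{equation}

\subsubsection{Higher Verlinde categories}\label{sec:ver}
We need the following from \cite{BEO}; see \cite[\S2.3]{CF1} for a summary. For $q=p^r$, the category $\Ver_q$ is a finite tensor category. There is a linear symmetric monoidal functor $\Sigma\colon\Tilt G\to\Ver_q$, with $\Sigma(T(i))=0$ exactly when $i\ge q-1$. We have $\Ver_q\subset\Ver_{pq}$, and $\Ver_p$ contains the super vector spaces if $p>2$. As $G$ is defined over $\mathbb F_p$, the category $\Ver_q$ has a symmetric monoidal autoequivalence that is semilinear for the Frobenius automorphism of $\bk$.

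For uniqueness only, we also use that $\Ver_q$ is \emph{incompressible}: every tensor functor out of it is fully faithful.

\subsubsection{Deligne products}\label{sec:deligne}
Let $\cC$ be a finite tensor category. Identify it with the category of modules over a finite-dimensional algebra $\Lambda$, with forgetful functor $\omega$. A multilinear functor $\cC^{\times n}\to\cC$ that is exact in each variable has the form
\begin{equation}\label{eq:bimod}
(X_1,\dots,X_n)\mapsto W\ot_{\Lambda^{\ot n}}(\omega X_1\ot\dots\ot\omega X_n)
\end{equation}
for a bimodule $W$ that is projective over $\Lambda^{\ot n}$, and natural transformations correspond to bimodule maps \cite[\S\S1.8, 1.11]{EGNO}. In particular, there is a constant $c$ such that
\begin{equation}\label{eq:summand}
\omega(X\ot Y)\text{ is naturally a direct summand of }(\omega X\ot\omega Y)^{\oplus c}.
\end{equation}

For a tensor category $\cA$, the Deligne product $\cC\boxtimes\cA$ is the category of $\Lambda$-modules in $\cA$. Formula \eqref{eq:bimod} extends the above functors and natural transformations to $\cC\boxtimes\cA$. This makes $\cC\boxtimes\cA$ a tensor category, with $\cC$ as a tensor subcategory.

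Since $W$ is projective, \eqref{eq:bimod} is computed by tensor products, finite direct sums and splitting an idempotent. Hence any linear symmetric monoidal functor $\Theta\colon\cA\to\cA'$, exact or not, induces a linear symmetric monoidal functor
\[
\Theta_\cC\colon\cC\boxtimes\cA\to\cC\boxtimes\cA'.
\]
It is the identity on $\cC$, and it commutes with all extended functors and natural transformations; compare \cite[\S3]{CF1}.

If $\cA$ is the category of modules over a finite-dimensional algebra $\Lambda'$, we can also view $\cC\boxtimes\cA$ as the category of $\Lambda'$-modules in $\cC$. The extensions of exact endofunctors of $\cC$, and of natural transformations between them, then act on the underlying object in $\cC$.

\subsubsection{The fundamental group}\label{sec:pi}
Keep $\cC$ finite. The coend $\int^XX^*\boxtimes X$ is a non-zero commutative algebra in $\cC\boxtimes\cC$; as an object, it corresponds to the bimodule $\Lambda^*$. Its image under the tensor product functor,
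\[
\cO=\int^XX^*\ot X\;\in\;\cC,
\]
is the commutative Hopf algebra of functions on the fundamental group \cite[\S8]{Del90}. Every object carries a natural coaction $\rho_X\colon X\to X\ot\cO$, with the following properties.
\begin{enumerate}
\item[(F1)] The coactions on $X\ot Y$ and on $X^*$ are the tensor product coaction and the dual coaction.
\item[(F2)] A morphism $f\colon\cO\to Y$ is zero if $(\id\ot f)\rho_X=0$ for all $X$.
\item[(F3)] An object with trivial coaction is trivial. This is \cite[Th\'eor\`eme~8.17]{Del90} for the inclusion of vector spaces into $\cC$.
\end{enumerate}
More generally, two tensor functors $F,F'\colon\cC\to\cD$ give a tensor functor $\cC\boxtimes\cC\to\cD$, and so a non-zero commutative algebra $\int^XF(X)^*\ot F'(X)$ in $\cD$. Its algebra morphisms to $\unit$ correspond to the monoidal isomorphisms $F'\to F$, see \cite[\S8]{Del90}.

\section{Steinberg splitting}

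In this section, $q=p^r$ and $S=St_{r-1}$. We show that every $U$-module degenerates to a $G$-module, and that a degeneration to a tilting module does not change the $U$-module. Together with (T3), this gives all that is needed to construct a monoidal functor $\Rep E\to\Ver_q$.

\subsection{Weight filtrations}

\begin{definition}
A \emph{weight filtration} on a $U$-module $X$ is a finite decreasing filtration $(F^n)_{n\in\mathbb Z}$ by subspaces with $u_iF^n\subset F^{n+2i}$ for all $i,n$. The space $\gr X$ is then a $B$-module, with $F^n/F^{n+1}$ in weight $n$.
\end{definition}

Let $B$ act on $X[x^{\pm1}]$ so that $x^nX$ has weight $-n$ and $u(a)$ acts as $\sum_ia^ix^{-2i}u_i$. A weight filtration is the same as its Rees module $N=\bigoplus_nx^{-n}F^n$, that is, a $B$-stable $\bk[x]$-submodule with
\begin{equation}\label{eq:rees}
x^dX[x]\subset N\subset x^{-d}X[x]
\end{equation}
for some $d$. We have $N/(x-1)N\cong X$ over $U$ and $N/xN\cong\gr X$ over $B$. The weights of $\gr X$ lie in $[-d,d]$.

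\begin{lemma}\label{lem:JM}
A $U$-module $X$ of degree at most $d$ has a weight filtration for which $\gr X$ extends to a $G$-module with weights in $[-d,d]$.
\end{lemma}

\begin{proof}
Let $M=\Ind_U^GX$ be the space of regular maps $f\colon G\to X$ with $f(gu)=u^{-1}f(g)$ for $u\in U$. It is a $G$-equivariant module over $\bk[x,y]$, where $x,y$ are the entries of the first column of $g$. The $U$-torsor $G\to\mathbb A^2\setminus\{0\}$ has the sections
\[
\sigma=\begin{pmatrix}x&0\\y&x^{-1}\end{pmatrix}\quad\text{and}\quad
\sigma\,u(-1/xy)=\begin{pmatrix}x&-y^{-1}\\y&0\end{pmatrix}
\]
over $x\ne0$ and $y\ne0$. So $f\mapsto f\circ\sigma$ identifies
\[
M=\{m\in X[x^{\pm1},y]\;:\;u(1/xy)\,m\in X[x,y^{\pm1}]\}.
\]
From this description, setting $y=0$ gives a map $M\to X[x^{\pm1}]$ with kernel $yM$. The map is restriction of $f$ to the diagonal matrices. It is $B$-linear because $u(a)\diag(x,x^{-1})=\diag(x,x^{-1})\,u(ax^{-2})$.

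The exponents of $x$ in the operators $u(\pm1/xy)$ are at least $-d$, so $x^dX\subset M\subset x^{-d}X[x,y]$. Hence $N=M/yM$ satisfies \eqref{eq:rees}. Finally, $N/xN=M/(x,y)M$ is a $G$-module, since the ideal $(x,y)$ is $G$-stable.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $Y$ be a $U$-module with a weight filtration, and let $T$ be a tilting module. If $\gr Y\cong T$ over $B$, then $Y\cong T$ over $U$.
\end{lemma}

\begin{proof}
Let $N$ be the Rees module. Since $x^nN/x^{n+1}N\cong T\ot\bk_{-n}$, property (T1) lets us lift the isomorphism $T\to N/xN$ to a $B$-linear map $T\to N/x^nN$ for every $n$.

Suppose the weights of $T$ lie in $[-d,d]$, and take $n>2d$. Then $x^nN$ has only weights below $-d$. So $N\to N/x^nN$ is an isomorphism on the $B$-submodules spanned by the vectors of weight at least $-d$, and we obtain a $B$-linear lift $T\to N$. By the graded Nakayama lemma, the induced map of free $\bk[x]$-modules $\bk[x]\ot T\to N$ is an isomorphism. Now set $x=1$.
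\end{proof}

Let $X$ be a $U$-module of degree less than $q$. We say that $X$ has \emph{type} $(m_a)_{0\le a<q}$ if, for some weight filtration, the $B$-module $\gr X$ is an iterated extension of the modules $L(a)$, $a<q$, in which $L(a)$ occurs $m_a$ times. By Lemma~\ref{lem:JM}, every such $X$ has a type.

\begin{proposition}\label{prop:split}
If $X$ has type $(m_a)$, then $S\ot X\cong\bigoplus_a(S\ot L(a))^{\oplus m_a}$ over $U$. Consequently, if $E<U(\bk)$ has order $q$, then $S\ot M$ is restricted from a tilting module for every $M\in\Rep E$.
\end{proposition}

\begin{proof}
Filter $S$ by its weights and give $S\ot X$ the product filtration. Then $\gr(S\ot X)=S\ot\gr X$ is an iterated extension of the modules $S\ot L(a)$. These are tilting by (T3), and the extensions split by (T1). Apply Lemma~\ref{lem:rigid}. The last claim follows by Lemma~\ref{lem:E}(1).
\end{proof}

\subsection{From elementary abelian groups to Verlinde categories}

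The next result was deduced from the Steinberg splitting in \cite[\S5]{CF1}. We give a direct proof.

\begin{proposition}\label{prop:theta}
Let $E<U(\bk)$ have order $q$. There is a linear symmetric monoidal functor $\Theta\colon\Rep E\to\Ver_q$ such that $\Theta(M)=0$ if and only if $S\ot M$ is projective. It kills every module induced from a proper subgroup.
\end{proposition}

\begin{proof}
Let $\cT\subset\Rep E$ be the full subcategory of restricted tilting modules. We first extend $\Sigma$ to a functor $\Theta_0$ on $\cT$.

For tilting modules $T,T'$, write $T^*\ot T'=Y\oplus Y'$, where $Y$ collects the summands $T(i)$ with $i<q-1$ and $Y'$ the others. By Lemma~\ref{lem:E},
\[
\Hom_E(T,T')=Y^U\oplus\nu Y',
\]
and $\nu Y'=\nu(T^*\ot T')$ consists of the maps that factor through a projective $E$-module. So every $E$-linear map $f$ agrees, modulo such maps, with a $U$-linear map $f'$. By (T2), the weight zero component $f'_0$ is $G$-linear. Put $\Theta_0(f)=\Sigma(f'_0)$.

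Another choice of $f'$ changes $f_0'$ by an element of $(Y')^G$, which $\Sigma$ kills because $\Sigma(Y')=0$. By (T2), $U$-linear maps have no components of negative weight, so $f'\mapsto f'_0$ respects composition and tensor products. Thus $\Theta_0$ is a well-defined linear symmetric monoidal functor.

Next let $K=S^*\ot S$, with evaluation $e\colon K\to\unit$. By Proposition~\ref{prop:split}, $K\ot M\in\cT$ for all $M$. Define
\[
\Theta(M)=\coker\bigl(\Theta_0(K\ot K\ot M)\to\Theta_0(K\ot M)\bigr),
\]
using the map $e\ot\id-\id\ot e\colon K\ot K\to K$. Since $\Sigma(S)\ne0$, the morphism $\Theta_0(e)$ is an epimorphism. The image of $\Theta_0(e\ot\id-\id\ot e)$ is then its kernel, so $\Theta(\unit)=\unit$.

Exactness of the tensor product gives $\Theta(M)\ot\Theta_0(T)\cong\Theta(M\ot T)$, naturally in $M$ and $T\in\cT$. In particular, $\Theta$ extends $\Theta_0$ and sends $K\ot M\to M$ to an epimorphism. Moreover,
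\[
\Theta(M)\ot\Theta(M')\cong\coker\bigl(\Theta_0(M\ot K\ot K\ot M')\to\Theta_0(M\ot K\ot M')\bigr)\cong\Theta(M\ot M').
\]
On $\cT$, this natural isomorphism is the monoidal structure of $\Theta_0$. The axioms of a symmetric monoidal functor can be tested after precomposing with the epimorphisms $\Theta(K\ot M)\to\Theta(M)$, so they follow from those for $\Theta_0$.

Write $S\ot M\cong T$ with $T$ tilting. Then $\Sigma(S)\ot\Theta(M)\cong\Sigma(T)$, which by Lemma~\ref{lem:E}(2,3) vanishes exactly when $T$ is projective over $E$. Finally, $S$ is free over every subgroup of index $p$ by Lemma~\ref{lem:E}(2). So $S\ot M$ is projective if $M$ is induced from a proper subgroup.
\end{proof}

\subsection{The multiplicities}\label{sec:mult}

This subsection completes Theorem~\ref{thm:A} and is not needed for Theorem~\ref{thm:B}. Let $X$ be a $U$-module of degree less than $q$, or equivalently an $E$-module. Put $q'=q/p$ and $\delta=u_{q'}$. For $1\le j\le p$, the subquotient
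\[
\beta_j(X)=(\ker\delta\cap\im\delta^{j-1})/(\ker\delta\cap\im\delta^j)
\]
is a $U$-module of degree less than $q'$. The spaces $H_X(a)$ of \cite{CF2} are given recursively by $H_X(b+(j-1)q')=H_{\beta_j(X)}(b)$ for $0\le b<q'$, starting from $H_X(0)=X$ when $r=0$.

\begin{proposition}\label{prop:mult}
If $X$ has type $(m_a)$, then $m_a=\dim H_X(a)$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. On $X$ we have $u(a)=u'(a)\exp(a^{q'}\delta)$, where $u'(a)=\sum_{i<q'}a^iu_i$ is again an action of $U$ and the exponential is truncated.

Over the $(r-1)$-th Frobenius kernel of $U$, the module $S=\bk[t]_{<q'}$ is the regular representation. The invariants of this kernel in $S\ot X=X[t]_{<q'}$ are therefore the polynomials $u'(-t)v$ with $v\in X$. On them, $u(a)$ acts by $v\mapsto\exp(a^{q'}\delta)v$. So $S\ot X$ determines the Jordan type of $\delta$ on $X$. By Proposition~\ref{prop:split}, $\delta$ has the same Jordan type on
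\[
X,\qquad\gr X,\qquad\textstyle\bigoplus_aL(a)^{\oplus m_a}.
\]

The second and third of these are each an associated graded of the previous one. If passing to an associated graded preserves the Jordan type, then the inclusions $\gr\ker\delta\subset\ker\gr\delta$ and $\im(\gr\delta)^j\subset\gr\im\delta^j$ are equalities by dimension. Hence $\gr(\ker\delta\cap\im\delta^j)\subset\ker\gr\delta\cap\im(\gr\delta)^j$, and this is an equality for the same reason. So $\beta_j$ commutes with both passages.

For $b<q'$ and $i<p$ we have $L(b+iq')=L(b)\ot L(i)^{(r-1)}$, and $\delta$ acts on the second factor as a single Jordan block. So $\beta_j$ sends this module to $L(b)\ot\bk_{iq'}$ if $i=j-1$, and to zero otherwise. After shifting its filtration, $\beta_j(X)$ thus has type $(m_{b+(j-1)q'})_{b<q'}$, and the induction hypothesis applies.
\end{proof}

\section{The finite Benson--Etingof--Ostrik conjecture}

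Let $\cC$ be a finite tensor category, and let $\omega$ and $\cO$ be as in \S\ref{sec:deligne} and \S\ref{sec:pi}. We call $\cO$ \emph{reduced} if it has no non-zero ideal with zero square.

\subsection{An exact higher Frobenius functor}\label{sec:frob}

Let $E<U(\bk)$ have order $q=p^r>1$. It permutes the factors of $X^{\ot q}$ through its regular action. This gives a symmetric monoidal functor $X\mapsto X^{\ot q}$ from $\cC$ to $\cC\boxtimes\Rep E$, and hence a symmetric monoidal functor
\[
\Phi\colon\cC\to\cC\boxtimes\Ver_q,\qquad X\mapsto\Theta_\cC(X^{\ot q}).
\]
It satisfies $\Phi(af)=a^q\Phi(f)$ for $a\in\bk$. It is also additive. Indeed, the mixed terms of $(f+g)^{\ot q}$ are indexed by the non-empty proper subsets of $E$, and each orbit of these terms sums to a transfer from a proper subgroup. After applying $\omega$, such a transfer factors through an induced module, which $\Theta$ kills.

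\begin{proposition}\label{prop:exact}
The functor $\Phi$ is exact for some choice of $E$.
\end{proposition}

We prepare the proof with two lemmas. Let $Q$ be the injective hull of $\unit$, and consider the modules $M_n=\omega(Q^{\ot n})$ for the symmetric groups $S_n$.

\begin{lemma}\label{lem:nonproj}
Some $M_n$ is not projective.
\end{lemma}

\begin{proof}
By \eqref{eq:summand}, $\dim M_n\le(c\dim M_1)^n$. Also, $M_n$ contains the non-zero trivial submodule $\omega(\unit)$. If $M_n$ is projective, it therefore contains the injective hull of the trivial module, which is also its projective cover.

Take $d=p^j-1$ and $n=d^2$. By \cite[Theorem~24.4]{Jam}, the Specht module of a partition $\kappa$ has a trivial submodule if each $\kappa_i+1$ is divisible by the least power of $p$ exceeding $\kappa_{i+1}$. This holds for the $d\times d$ square. By Brauer reciprocity, the projective cover of the trivial module has at least the dimension of this Specht module. By the hook formula, that dimension is at least $n!/(2d)^n\ge(d/6)^n$. For large $j$ this exceeds $\dim M_n$.
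\end{proof}

\begin{lemma}\label{lem:embed}
Let $M$ be a non-projective module for $E=\mathbb F_p^r$ that is projective over all proper subgroups. Then $St_{r-1}\ot M$ is non-projective for some embedding $E\hookrightarrow U(\bk)$.
\end{lemma}

\begin{proof}
Choose $\mu\in\supp M$. By \S\ref{sec:rank}, it lies on no hyperplane defined over $\mathbb F_p$. So the Moore matrix $(\mu_i^{p^{-l}})$, with $1\le i\le r$ and $0\le l<r$, is invertible. We can thus solve $\sum_i\mu_i^{p^{-l}}\lambda_i=\delta_{l,r-1}$ for $\lambda\in\bk^r$. Equivalently,
\[
\sum_i\mu_i\lambda_i^{p^l}=\delta_{l,r-1}\qquad(0\le l<r).
\]
The matrix $\bigl(\sum_i\mu_i^{p^{-j}}\lambda_i^{p^l}\bigr)_{0\le j,l<r}$ has entries $0$ for $j+l<r-1$ and $1$ for $j+l=r-1$. Hence $(\lambda_i^{p^l})$ is invertible, so the $\lambda_i$ are independent over $\mathbb F_p$. Embed $E$ by $g_i\mapsto u(\lambda_i)$.

The module $St_{r-1}$ is the tensor product of the Frobenius twists $St_1^{(l)}$ for $0\le l<r-1$. On $St_1^{(l)}=\bk[t]_{<p}$, the element $g_i$ translates by $\lambda_i^{p^l}$. So $z_\mu$ lowers degrees by at least two, and $z_\mu^{p-1}$ acts as zero. Thus $\mu$ lies in the support of each factor, and therefore in $\supp(St_{r-1}\ot M)$.
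\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Take $n$ minimal with $M_n$ not projective. By \eqref{eq:summand}, $M_n$ is projective over $S_a\times S_{n-a}$ for $0<a<n$, and hence over every intransitive subgroup. By Chouinard's theorem, it is non-projective over some elementary abelian $p$-subgroup $E$. Then $E$ is transitive and abelian, hence regular, and its proper subgroups are intransitive.

Embed $E$ as in Lemma~\ref{lem:embed}. By Proposition~\ref{prop:theta}, $\Theta(M_n)\ne0$, which says that $\Phi(Q)\ne0$. For any short exact sequence $\xi$ in $\cC$, the sequence $Q\ot\xi$ splits. So $\Phi(Q)\ot\Phi(\xi)$ is exact, and hence so is $\Phi(\xi)$.
\end{proof}

\subsection{Non-reduced fundamental groups}\label{sec:nonred}

Fix an exact $\Phi$. For a commutative algebra $R$ in $\cC$, multiplication $R^{\ot q}\to R$ is an $E$-equivariant algebra morphism, where $E$ acts trivially on $R$. Applying $\Theta_\cC$ gives an algebra morphism
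\[
\varphi_R\colon\Phi(R)\to R
\]
in $\cC\boxtimes\Ver_q$, natural in $R$. This is the analogue of the $q$-th power map. Its image is a subalgebra $R'\subset R$ in $\cC$.

\begin{proposition}\label{prop:nonred}
If $\cO$ is not reduced, then $\Phi$ takes values in $\cC'\boxtimes\Ver_q$ for a proper tensor subcategory $\cC'\subset\cC$.
\end{proposition}

\begin{proof}
Let $I\ne0$ be an ideal with $I^2=0$. Multiplication vanishes on $I^{\ot q}$, so $\varphi_\cO$ kills the non-zero subobject $\Phi(I)\subset\Phi(\cO)$. Since $\FPdim\Phi(\cO)=\FPdim\cO$, the image $\cO'$ of $\varphi_\cO$ is a proper subalgebra. By naturality, it is stable under the antipode.

Let $\cC'$ consist of the objects $X$ for which $\rho_X$ factors through $X\ot\cO'$. It is closed under sums and subquotients. It is a tensor subcategory by (F1), and it is proper by (F2).

For any $X\in\cC$, by (F1) the coaction on $X^{\ot q}$ is the $E$-equivariant composite
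\[
X^{\ot q}\xrightarrow{\;\rho_X^{\ot q}\;}X^{\ot q}\ot\cO^{\ot q}\longrightarrow X^{\ot q}\ot\cO.
\]
By \S\ref{sec:deligne}, $\Theta_\cC$ commutes with the natural transformation $\rho$. Applying $\Theta_\cC$ therefore gives
\[
\rho_{\Phi(X)}=(\id\ot\varphi_\cO)\circ\Phi(\rho_X).
\]
This factors through $\Phi(X)\ot\cO'$. So the object of $\cC$ underlying $\Phi(X)$ lies in $\cC'$, as required.
\end{proof}

\subsection{Reduced fundamental groups}\label{sec:red}

A commutative algebra $A$ in $\cC$ is \emph{separable} if multiplication $A\ot A\to A$ splits as a morphism of $A\ot A$-modules. We call $A$ \emph{non-trivial} if its underlying object is not trivial.

\begin{proposition}\label{prop:red}
If $\cO$ is reduced, then $\cC$ has a tensor functor either to $\Ver_p$ or to a finite tensor category $\cD$ with $\FPdim(\cD)\le\FPdim(\cC)-1$.
\end{proposition}

The second alternative will come from the following standard construction.

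\begin{lemma}\label{lem:sep}
If $\cC$ contains a non-trivial separable commutative algebra $A$, then it has a tensor functor to a finite tensor category $\cD$ with $\FPdim(\cD)\le\FPdim(\cC)-1$.
\end{lemma}

\begin{proof}
Passing to a direct factor, we may assume that the algebra $A$ is indecomposable and different from $\unit$. Then $\FPdim A\ge2$. Let $\cD$ be the category of $A$-modules in $\cC$, with tensor product $\ot_A$. It is a finite abelian category. By separability, every module is a summand of a free module $A\ot X$, so $\cD$ is rigid. The endomorphism algebra of its unit is then semisimple \cite[Theorem~4.3.1]{EGNO}, and so it equals $\bk$.

Thus $A\ot-\colon\cC\to\cD$ is a surjective tensor functor. For such a functor, $\FPdim(\cC)/\FPdim(\cD)$ is the Frobenius--Perron dimension of the image of the unit under the right adjoint \cite[Lemma~6.2.4]{EGNO}. That image is $A$, so $\FPdim(\cC)\ge2\FPdim(\cD)\ge\FPdim(\cD)+1$.
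\end{proof}

If $\cO$ is reduced and non-trivial, it will itself serve as $A$. Otherwise we use the next lemma, which builds an Artin--Schreier extension from a non-commutative version of Deligne's splitting algebra \cite[\S7]{Del90}. The categories in question are also covered by \cite{EG1,EG2}, which we do not need.

\begin{lemma}\label{lem:AS}
Let $\Gamma$ be a finite group of monoidal automorphisms of $\id_\cC$, such that every object on which $\Gamma$ acts trivially is trivial. If $\Ext^1(\unit,\unit)\ne0$, then $\cC$ contains a non-trivial separable commutative algebra.
\end{lemma}

\begin{proof}
Take a non-split extension $0\to\unit\xrightarrow{v}X\xrightarrow{w}\unit\to0$. The group $\mathbb G_a$ acts on $X$ by $\tau_a=\id+a\,vw$. Each $\gamma\in\Gamma$ acts as $\tau_{\chi(\gamma)}$, for a homomorphism $\chi\colon\Gamma\to(\bk,+)$. It is non-zero because $X$ is not trivial. So
\[
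f(t)=\prod_{a\in\chi(\Gamma)}(t-a)
\]
is an additive polynomial of some degree $n\ge2$, and its derivative is a non-zero constant $\alpha$.

Let $\tA$ be the ind-algebra obtained from the tensor algebra of $X$ by identifying $v$ with the unit. It is non-zero: for a projective $P\ne0$, the algebra $P\ot P^*$ is an injective object, so its unit extends along $v$. The action $\tau$ extends to $\tA$ by algebra automorphisms, and $\Gamma$ still acts through $\chi$. Its derivative at $a=0$ is a derivation $D$ of $\tA$ that restricts to $vw$ on $X$. Below, formulas written with elements stand for identities of morphisms.

\emph{Step 1: $\tA$ has the size of a polynomial ring.} Let $\tA_j$ be the image of $X^{\ot j}$. Then $\gr\tA$ is a quotient of the tensor algebra $\bk[t]$ of $X/\unit=\unit$. On $X^{\ot j}$, the coefficient of $a^j$ in $\tau_a$ is $(vw)^{\ot j}$. So this coefficient maps $\tA_j$ onto $\tA_0=\unit$, while it kills $\tA_{j-1}$. Hence $\gr\tA=\bk[t]$.

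It also follows that $\Hom(P_\unit,\tA)\cong\bk[t]$ as filtered $\mathbb G_a$-modules, via $b\mapsto\ell(\tau_tb)$ for any linear form $\ell$ with value $1$ on the unit. The polynomial $f$ is invariant under $\chi(\Gamma)$, and the $\Gamma$-invariant subobject of $\tA_n$ is trivial. So $f$ corresponds to a morphism $s\colon\unit\to\tA_n$. It has leading term $t^n$ and satisfies $Ds=\alpha$.

\emph{Step 2: $\tA$ is commutative.} The commutator $X\ot X\to\tA$ factors through $w\ot w$. The resulting morphism $\unit\to\tA$ is $\mathbb G_a$-invariant, so it is a scalar $\eta$ by Step~1. Derivations that agree on $X$ are equal. Using this twice, we find
\[
[x,y]=\eta\,w(x)\,Dy\quad(x\in X,\ y\in\tA),\qquad\text{and then}\qquad[y,s]=\eta\alpha\,Dy\quad(y\in\tA).
\]
Since the braiding on $\unit\ot\unit$ is trivial, $0=[s,s]=\eta\alpha^2$. Hence $\eta=0$.

\emph{Step 3: $A=\tA/s\tA$ is separable and non-trivial.} By Step~1, $A\cong\tA_{n-1}\supset X$, so $A$ is a non-trivial object of $\cC$. The morphism $X\to\tA\ot\tA$, $x\mapsto x\ot1-1\ot x$, equals $zw$ for some $z\colon\unit\to\tA\ot\tA$, and $z$ generates the kernel of multiplication. For $y\in\tA$ we have
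\[
y\ot1\equiv1\ot y+z\,(1\ot Dy)\pmod{z^2},
\]
because both sides are algebra morphisms and they agree on $X$. Taking $y=s$ shows that $(z)=(z^2)$ in $A\ot A$. By Fitting's lemma for multiplication by $z$, the ideal $(z)$ is a direct summand of the module $A\ot A$. So $A$ is separable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Let $\mathfrak m$ be the kernel of the counit $\varepsilon\colon\cO\to\unit$. A Hopf algebra in a tensor category has a non-zero object of integrals \cite[\S4]{Tak}. This means that the annihilator $I$ of $\mathfrak m$ in $\cO$ is non-zero. The ideal $I\cap\mathfrak m$ has zero square, so $\cO=I\oplus\mathfrak m$, and $\varepsilon$ splits as a morphism of $\cO$-modules. The algebra automorphism $a\ot b\mapsto ab_{(1)}\ot b_{(2)}$ of $\cO\ot\cO$ turns $\id\ot\varepsilon$ into multiplication. Hence $\cO$ is separable.

By Lemma~\ref{lem:sep}, we may now assume that $\cO$ is a trivial object. It is then an ordinary reduced algebra $\bk^\Gamma$, where, by \S\ref{sec:pi}, $\Gamma$ is the group of monoidal automorphisms of $\id_\cC$. By (F3), every object on which $\Gamma$ acts trivially is trivial. By Lemmas \ref{lem:sep} and \ref{lem:AS}, we may also assume $\Ext^1(\unit,\unit)=0$.

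Let $X$ be simple. Then $\Gamma$ acts on $X$ by scalars, and trivially on $X\ot X^*$. So $X\ot X^*$ is trivial, and since $\End(X)=\bk$, the object $X$ is invertible. If $X\not\cong\unit$, then some $\gamma$ acts on $X$ by a scalar other than $1$, and its eigenspaces split every extension between $X$ and $\unit$. Hence $\cC$ is semisimple with invertible simple objects.

Such a category is determined by its group of simple objects and the homomorphism to $\{\pm1\}\subset\bk^\times$ given by the self-braiding \cite[\S3]{JS}. So $\cC$ is a category of graded vector spaces with a sign rule. It maps to super vector spaces, or to vector spaces if $p=2$, and thus to $\Ver_p$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We carry an algebra through the induction in order to obtain uniqueness as well.

\begin{theorem}\label{thm:main}
Let $R$ be a non-zero commutative algebra in a finite tensor category $\cC$. For some $n$, there are a tensor functor $F\colon\cC\to\Ver_{p^n}$ and an algebra morphism $F(R)\to\unit$.
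\end{theorem}

\begin{proof}
We use induction on the integer part of $\FPdim(\cC)$.

Suppose that $\cO$ is reduced, and apply Proposition~\ref{prop:red}. If $\cC$ maps to a smaller category $\cD$, we apply the induction hypothesis to the image of $R$ in $\cD$. Otherwise, the proof of that proposition maps $\cC$ to (super) vector spaces inside $\Ver_p$. A non-zero finite-dimensional commutative (super) algebra has a morphism to $\bk$, so we are done in this case too.

Suppose that $\cO$ is not reduced. Propositions \ref{prop:exact} and \ref{prop:nonred} give an exact $\Phi\colon\cC\to\cC'\boxtimes\Ver_q$, with $\cC'\subset\cC$ proper. The image $R'$ of $\varphi_R$ is a non-zero algebra. It lies in $\cC'$, since it is a quotient of $\Phi(R)$. By \eqref{eq:drop} and induction, there is a tensor functor $F'\colon\cC'\to\Ver_{p^n}$ with an algebra morphism $F'(R')\to\unit$. We may assume $p^n\ge q$. The composite
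\[
F\colon\cC\xrightarrow{\;\Phi\;}\cC'\boxtimes\Ver_q\xrightarrow{F'\boxtimes\id}\Ver_{p^n}\boxtimes\Ver_q\xrightarrow{\;\ot\;}\Ver_{p^n}
\]
is exact and symmetric monoidal, and $\varphi_R$ yields algebra morphisms $F(R)\to F'(R')\to\unit$. The functor $F$ is semilinear for $a\mapsto a^q$. Composing it with the $(-r)$-th power of the semilinear autoequivalence from \S\ref{sec:ver} makes it linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Existence is the case $R=\unit$ of Theorem~\ref{thm:main}.

For uniqueness, let $F,F'\colon\cC\to\Ver_{p^n}$ be tensor functors, and let $R=\int^XF(X)^*\ot F'(X)$ be the non-zero commutative algebra from \S\ref{sec:pi}. Theorem~\ref{thm:main}, applied to $R$ in $\Ver_{p^n}$, gives a tensor functor $J$ out of $\Ver_{p^n}$ and an algebra morphism $J(R)\to\unit$. By incompressibility, $J$ is fully faithful. So there is an algebra morphism $R\to\unit$, that is, a monoidal isomorphism $F'\cong F$.
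\end{proof}

\begin{remark}
If $\cC$ is semisimple, then $Q=\unit$, and the proof of Proposition~\ref{prop:exact} selects a group of order $p$. The categories $\cC'$ and $\cD$ are again semisimple, so the induction never leaves $\Ver_p$. This recovers the theorem of \cite{Os} without lifting to characteristic zero.
\end{remark}

\end{document}
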